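\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\db}{\bar\partial}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Holomorphic models for submanifolds]{Holomorphic models for submanifolds of generalized complex manifolds}
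\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify germs of split submanifolds of generalized complex manifolds, in the sense of Ben-Bassat and Boyarchenko. Up to a $B$-field transform, such a germ is the product of a pair of symplectic vector spaces and a split complex submanifold of a holomorphic Poisson manifold. The holomorphic factor is unique. No regularity of the type is assumed.

We also determine exactly which submanifolds become complex submanifolds in some holomorphic Poisson model, and we show that generalized complex submanifolds can fail to do so, even when they satisfy the graph condition. The analytic input is a coherence theorem for finitely presented smooth modules with a $\db$-connection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Ben-Bassat and Boyarchenko \cite{BB} introduced three classes of submanifolds of a generalized complex (GC) manifold: GC submanifolds, submanifolds satisfying the graph condition, and split submanifolds. They proved that a split subspace belongs to the other two classes, and that a GC vector space is a $B$-field transform of the sum of a complex and a symplectic one. These statements concern one tangent space at a time. Our aim is to describe the submanifolds themselves, near a point.

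For the ambient manifold this has been done. After work of Gualtieri \cite{Gua} and Abouzaid--Boyarchenko \cite{AB}, Bailey \cite{Ba1} proved that a GC manifold is locally equivalent to the product of a symplectic manifold and a holomorphic Poisson manifold. Bailey and Gualtieri \cite{BG1} proved that the second factor is unique.

For submanifolds less is known. Vaisman \cite{Vai} and Barton--Sti\'enon \cite{BS} characterized GC submanifolds in terms of the underlying Poisson structure. There are normal forms around Poisson transversals \cite{BLM} and, under convexity and cohomological hypotheses, around abelian Poisson branes \cite{BCD}. The result closest to ours is Bailey's theorem \cite{Ba2} that an even-dimensional brane (a generalized Lagrangian submanifold, in the language of \cite{BB}) is locally a complex coisotropic submanifold of a holomorphic Poisson manifold. None of these results covers split submanifolds in general. The difficulty is that the intersection of the GC structure with the conormal bundle can jump in rank, so that the $\db$-equation to be solved does not take values in a vector bundle.

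\subsection{Main results}
Let $M$ be a GC manifold with $-i$-eigenbundle $L$ and real Poisson structure $\pi$. Let $S$ be a smooth submanifold, $p\in S$, and let $L_S$ be the pullback of $L$ to $S$. We call a complex submanifold $Y$ of a holomorphic Poisson manifold $(X,\sigma)$ \emph{holomorphically split} if $TX|_Y=TY\oplus E$ for a holomorphic subbundle $E$ with $\sigma(\Ann E)\subseteq TY$.

\begin{ithm}\label{t:1}
The following conditions on the germ of $(M,S)$ at $p$ are equivalent.
\begin{enumerate}[(a)]
\item $S$ is split for some $B$-field transform of $L$.
\item $S$ is a GC submanifold, and every smooth section of $L_S$ lifts to a smooth section of $L|_S$.
\item Up to a diffeomorphism and a $B$-field transform,
\[
(M,S)=\bigl(X\times\bR^{2a}\times\bR^{2b},\ Y\times\bR^{2a}\times\{0\}\bigr),
\]
where $\bR^{2a}$ and $\bR^{2b}$ are symplectic, $(X,\sigma)$ is holomorphic Poisson with $\sigma(p)=0$, and $Y\subseteq X$ is holomorphically split.
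\end{enumerate}
The integers $a,b$ and the holomorphic isomorphism class of the germ $(X,\sigma,Y)$ are determined by $(M,S,p)$. Thus they form a complete set of local invariants.
\end{ithm}

This is the nonlinear form, for pairs, of the results of \cite{BB} recalled above. For $S=M$ it reduces to the theorems of \cite{Ba1} and \cite{BG1}. We use the first of those theorems in the proof.

One would like to have a holomorphic model for every GC submanifold. Say that $S$ is \emph{holomorphic at $p$} if, near $p$, some $B$-field transform of $L$ is a holomorphic Poisson structure for which $S$ is a complex submanifold. The next two theorems say exactly when this happens, and show that it can fail.

\begin{ithm}\label{t:2}
An arbitrary submanifold $S$ is holomorphic at $p$ if and only if
\begin{enumerate}[(1)]
\item the rank of $\pi$ at $p$ is divisible by $4$, and
\item near $p$, after a $B$-field transform, $S$ satisfies the graph condition with respect to an integrable complex structure on $S$.
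\end{enumerate}
If $S$ is a GC submanifold, then \textup{(2)} holds if and only if $S$ is generalized isotropic near $p$ after a $B$-field transform.
\end{ithm}

Condition (1) can always be arranged by passing to $(M\times\bR^2,S\times\{0\})$.

\begin{ithm}\label{t:3}
There is a GC structure on $\bR^{10}$ with $\pi(0)=0$ and a four-dimensional GC submanifold through $0$ which satisfies the graph condition with respect to its induced structure, but is not holomorphic at $0$.
\end{ithm}

So, of the three classes of \cite{BB}, only the split submanifolds always have a holomorphic model. We do not know whether the last sentence of Theorem \ref{t:2} extends to all submanifolds of even dimension. Such an extension would contain the theorem of \cite{Ba2}.

The jumping ranks are handled by the following result. Here $R$ is the ring of germs at $0\in\bC^k$ of smooth complex-valued functions, and $\cO\subset R$ is the ring of holomorphic germs.

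\begin{ithm}\label{t:4}
Every finitely generated ideal of $R$ which is stable under the operators $\partial/\partial\bar z_\mu$ is generated by holomorphic germs. Every finitely presented $R$-module with a flat $\db$-connection is of the form $R\otimes_\cO G$, with its standard connection, for a finitely generated $\cO$-module $G$.
\end{ithm}

For free modules this is the Koszul--Malgrange theorem \cite{KM}. Pali \cite{Pal} proved both statements under the additional assumption that there is a free resolution of finite length. That assumption cannot be checked in advance in our application.

\subsection{Structure of the paper}
Smooth modules are treated in \S\ref{s:mod}. In \S\ref{s:hol} we show how to extend a complex structure on $S$ to a holomorphic model of $M$, and deduce Theorem \ref{t:2}. Split submanifolds are the subject of \S\ref{s:split}, and \S\ref{s:ex} contains the counterexamples. Apart from a few short deductions, the remaining proofs are collected in \S\ref{s:proofs}.

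\subsection{Notation and conventions}\label{ss:not}
We work with germs throughout, and all data are $C^\infty$ unless called holomorphic. A \emph{$B$-field} is a closed real $2$-form. For a complex $2$-form $\chi$ and a map $f$ we put
\[
e^\chi(v+\xi)=v+\xi+\iota_v\chi,\qquad f^!L=\{w+f^*\xi \mid f_*w+\xi\in L\}.
\]
We use the bracket $[v+\xi,w+\eta]=[v,w]+\cL_v\eta-\iota_wd\xi$, which agrees with the Courant bracket on $L$.

The automorphism of $TM\oplus T^*M$ defining the GC structure is $\cJ$. Its blocks are $\cJ_1:TM\to TM$, $\cJ_2=\pi:T^*M\to TM$, $\cJ_3:TM\to T^*M$ and $\cJ_4$. The tensor $\pi$ is Poisson and is unchanged by $B$-fields \cite{AB}. A symplectic form $\omega$ corresponds to $L=e^{i\omega}T_\bC M$. A holomorphic Poisson structure $\sigma$ corresponds to
\[
L_\sigma=T^{0,1}\oplus\{\sigma(\xi)+\xi\mid \xi\in T^{*1,0}\}.
\]
In that case $\cJ$ acts on $TM$ as the complex structure, and $\pi=-2i\sigma$ on $(1,0)$-forms. If $\Theta$ is a closed holomorphic $2$-form, then $e^\Theta L_\sigma$ corresponds to the holomorphic Poisson structure $\sigma(1+\Theta\sigma)^{-1}$ wherever the inverse exists.

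Write $N^*=\Ann(TS)$. We recall the following from \cite[\S\S4--5]{BB}.
\begin{itemize}
\item $S$ is a \emph{GC submanifold} if $L_S$ is a smooth bundle and $L_S\cap\overline L_S=0$. Then $L_S$ is integrable (see also \cite{BS}). We denote its automorphism by $\cJ_S$ and its Poisson structure by $\pi_S$.
\item $S$ is \emph{split} if $TM|_S=TS\oplus E$ with $TS\oplus\Ann(E)$ invariant under $\cJ$. Then $S$ is a GC submanifold, and $\cJ_S$ is the restriction of $\cJ$ to $TS\oplus\Ann(E)\cong TS\oplus T^*S$.
\item $S$ is \emph{generalized isotropic} if $\cJ(TS)\subseteq TS\oplus N^*$.
\item $S$ satisfies the \emph{graph condition} with respect to a structure $\cK$ on $S$ if and only if $\cJ_1v=\cK_1v$ and $(\cJ_3v)|_{TS}=\cK_3v$ for all $v\in TS$. For a complex structure $j$ this means $\cJ v-jv\in N^*$. For the induced structure of a GC submanifold it means $\cJ_1(TS)\subseteq TS$.
\end{itemize}

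By \emph{Bailey's theorem} we mean the following statement \cite{Ba1}, \cite[\S2]{Ba2}: if the rank of $\pi$ at $p$ is divisible by $4$, then near $p$ we have $e^BL=L_\sigma$ for a $B$-field $B$ and a holomorphic Poisson structure $\sigma$.

\section{Smooth modules with $\db$-operators}\label{s:mod}

\subsection{Summary}
The ring $R$ is not coherent: the kernel of a smooth matrix need not be finitely generated. We show that this defect disappears in the presence of a $\db$-connection, flat or not. It then becomes possible to solve $\db$-equations inside a kernel, one variable at a time.

\subsection{Finiteness}
Write $\db_\mu=\partial/\partial\bar z_\mu$. These operators act on $R\otimes G=R\otimes_\cO G$ for every $\cO$-module $G$.

\begin{prop}\label{p:sub}
Let $G$ be a finitely generated $\cO$-module. Every finitely generated submodule of $R\otimes G$ which is stable under all $\db_\mu$ is generated by elements of $G$.
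\end{prop}

\begin{defin}
A \emph{$\db$-module} is a finitely presented $R$-module $\cM$ with $\bC$-linear operators $\nabla_1,\dots,\nabla_k$ such that $\nabla_\mu(fu)=(\db_\mu f)u+f\nabla_\mu u$. The operators are not required to commute. Morphisms are $R$-linear maps commuting with the operators.
\end{defin}

\begin{prop}\label{p:coh}
The kernel of a morphism of $\db$-modules is finitely presented, and hence is a $\db$-module.
\end{prop}

\subsection{A partial Dolbeault lemma}
For $0\le m\le k$, let $\cM_m$ be the common kernel of $\nabla_1,\dots,\nabla_m$. Thus $R_m$ consists of the germs holomorphic in $z_1,\dots,z_m$.

\begin{prop}\label{p:dol}
Let $\cM$ be a $\db$-module on which $\nabla_1,\dots,\nabla_m$ commute.
\begin{enumerate}[(a)]
\item $\cM$ is generated over $R$ by finitely many elements of $\cM_m$.
\item Any such set of generators generates $\cM_m$ over $R_m$.
\item If $m\geq1$, then $\nabla_m:\cM_{m-1}\to\cM_{m-1}$ is onto.
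\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:4}]
The first statement is Proposition \ref{p:sub} for $G=\cO$. For the second, choose generators in $\cM_k$. Their module of relations is a $\db$-module for the standard operators, by Proposition \ref{p:coh}. It has holomorphic generators by Proposition \ref{p:dol}(a). So $\cM$ is the cokernel of a holomorphic matrix.
\end{proof}

\section{Holomorphic submanifolds}\label{s:hol}

\subsection{Summary}
We express condition (2) of Theorem \ref{t:2} as the existence of a lift of $T^{0,1}S$ to $L$. The results of \S\ref{s:mod} allow us to make this lift flat. A flat lift puts a complex structure on the preimage of $S$ in a symplectic realization of $M$, and a holomorphic section over $S$ then leads to the required $B$-field. The use of Lagrangian bisections to encode $B$-fields, and of $2$-forms on the base to change the complex structure of a realization, comes from \cite{BG2} and \cite{BGZ}.

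\subsection{Lifts}
Let $j$ be an integrable complex structure on $S$. The sections of $L|_S$ whose vector part is tangent to $S$ form a Lie algebra: extend them to sections of $L$, take the bracket, and restrict. The Leibniz rule shows that the extensions do not matter.

\begin{defin}
A \emph{lift} of $j$ is a smooth bundle map $\lambda:T^{0,1}S\to L|_S$ with $\lambda(v)-v\in N^*_\bC$ for all $v$. It is \emph{flat} if it preserves brackets.
\end{defin}

\begin{prop}\label{p:flat}
If $j$ has a lift near $p$, then it has a flat lift near $p$.
\end{prop}

\subsection{Dual pairs}
Let $\dim M=2n$. Given a submersion $s:Z\to M$ and a complex $2$-form $\Omega$ on $Z$, write $W\sim v+\xi$ if $W\in T_\bC Z$ satisfies $s_*W=v$ and $\iota_W\Omega=s^*\xi$.

\begin{defin}
A \emph{dual pair} for $L$ consists of a germ $(Z,o)$ of real dimension $4n$, a closed complex $2$-form $\Omega$, and submersions $s:Z\to M$ and $t:Z\to X$. Here $s(o)=p$, and $(X,\sigma)$ is holomorphic Poisson of complex dimension $n$. We require:
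\begin{enumerate}
\item[(D1)] $\omega=\im\Omega$ is symplectic, and $\Ker ds$ is the $\omega$-orthogonal of $\Ker dt$;
\item[(D2)] $s^!L=e^\Omega\, t^!L_\sigma$;
\item[(D3)] every section $l$ of $L$ has a smooth vector field $W\sim l$, and the vectors $W\sim0$ form a bundle $V$ of rank $n$ with $V\cap\overline V=0$.
\end{enumerate}
\end{defin}

Let $\chi$ be a closed complex $2$-form on $M$ such that $e^\chi L$ is a GC structure. Directly from the definition, $(\Omega+s^*\chi,s,t)$ is then a dual pair for $e^\chi L$, provided $\im(\Omega+s^*\chi)$ is nondegenerate at $o$. The proviso is automatic when $\chi$ is real.

Suppose next that $\varepsilon$ is a section of $s$ and $\Theta$ is a $2$-form on $X$. Pulling back (D2) by $\varepsilon$ gives
\begin{equation}\label{e:bis}
L=e^{\varepsilon^*(\Omega-t^*\Theta)}\,(t\circ\varepsilon)^!\bigl(e^\Theta L_\sigma\bigr).
\end{equation}

\begin{lem}\label{l:pair}
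If $L$ is holomorphic Poisson, it has a dual pair in which $Z$, $\Omega$, $s$ and $t$ are holomorphic. Consequently $L$ has a dual pair whenever the rank of $\pi$ at $p$ is divisible by $4$.
\end{lem}

\begin{lem}\label{l:P}
Given a dual pair for $L$ and a flat lift of $j$, the manifold $P=s^{-1}(S)$ has a complex structure for which $s:P\to S$, $t:P\to X$ and $\Omega|_P$ are holomorphic.
\end{lem}

\subsection{The extension theorem}

\begin{thm}\label{t:ext}
Suppose that the rank of $\pi$ at $p$ is divisible by $4$ and that $j$ has a lift. Then near $p$ there is a $B$-field $B$, whose pullback to $S$ is zero, such that $e^BL$ is holomorphic Poisson and $(S,j)$ is a complex submanifold.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:2}]
A holomorphic Poisson structure satisfies (1). Its complex submanifolds satisfy (2) and are generalized isotropic. Conversely, if $\cJ v-jv\in N^*$ for all $v\in TS$, then $\lambda=\frac12(1+i\cJ)$ is a lift of $j$, and Theorem \ref{t:ext} applies.

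Finally let $S$ be a generalized isotropic GC submanifold, and put $j=\cJ_1|_{TS}$. For $v\in T_\bC S$, the vectors $v\pm i\cJ v$ restrict to $v\pm ijv$, which therefore lie in $L_S$ and $\overline L_S$ respectively. Hence $\cJ_Sv=jv$. So $j^2=-1$, and $T^{0,1}S=L_S\cap T_\bC S$ is involutive. Thus (2) holds.
\end{proof}

\section{Split submanifolds}\label{s:split}

\subsection{Summary}
To prove Theorem \ref{t:1} we remove symplectic planes from $(M,S)$ until $\pi(p)=0$, and then apply Theorem \ref{t:ext}. Uniqueness is proved by comparing two complex structures on one dual pair.

\subsection{The classification}
The first step is the splitting theorem of \cite{AB}, in a form which keeps track of the coordinates.

\begin{lem}\label{l:plane}
Let $x,y$ be real functions vanishing at $p$, with $dy(\pi\,dx)=1$. Use the commuting flows of $\pi\,dx=\partial_y$ and $\pi\,dy=-\partial_x$ to identify $M$ with $M'\times\bR^2$, where $M'=\{x=y=0\}$. Then a $B$-field transform of $L$ is the product of a GC structure on $M'$ and the symplectic structure $dx\wedge dy$.
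\end{lem}

\begin{prop}\label{p:exist}
In Theorem \ref{t:1}, condition \textup{(b)} implies condition \textup{(c)}.
\end{prop}

\begin{prop}\label{p:uniq}
The data $a$, $b$ and $(X,\sigma,Y)$ in Theorem \ref{t:1}\textup{(c)} are unique up to holomorphic isomorphism of germs.
\end{prop}

These propositions prove Theorem \ref{t:1}. Indeed, the model in (c) is split, with complement $E\oplus\bR^{2b}$. A split submanifold satisfies (b), because one can lift into $TS\oplus\Ann(E)$. And (b) is invariant under $B$-fields.

\begin{cor}
The classification applies to every GC submanifold along which $L\cap N^*_\bC$ has constant rank. It also applies to the fixed locus of a compact group of diffeomorphisms preserving $\cJ$.
\end{cor}

\begin{proof}
In the first case $L\cap(T_\bC S\oplus T^*_\bC M)\to L_S$ is a surjection of vector bundles. In the second, the invariant part of $(TM\oplus T^*M)|_S$ is $TS\oplus\Ann(E)$, where $E$ is the sum of the nontrivial isotypic components.
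\end{proof}

\section{Examples and counterexamples}\label{s:ex}

\subsection{Summary}
We first exhibit split submanifolds along which the rank jumps. We then give two GC submanifolds which are not holomorphic. The second proves Theorem \ref{t:3}.

\subsection{Graphs}
\begin{example}
Let $(X,\sigma)$ be holomorphic Poisson. Let $f:\bC^k\to X$ be a smooth map with $(f_*\db_\mu)^{1,0}=\sigma(\beta_\mu)$, for smooth $(1,0)$-forms $\beta_\mu$ along $f$. Let $S\subset\bC^k\times X$ be the graph of $f$. The sections $dz_\mu$ and $\db_\mu+f_*\db_\mu+\beta_\mu$ of $L|_S$ restrict to a frame of $L_S$, so $S$ satisfies Theorem \ref{t:1}(b). The fibre of $L\cap N^*_\bC$ over $z$ is isomorphic to the kernel of $\sigma$ at $f(z)$, and its dimension need not be constant.
\end{example}

\subsection{Two counterexamples}
Let $M=\bC^{m+3}$, with coordinates $x,y,w_0,\dots,w_m$, and let $L=L_\sigma$ for $\sigma=w_0\,\partial_x\wedge\partial_y$. Then $\sigma(dy)=-w_0\partial_x$, and all $dw_\nu$ lie in $L$.

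We consider embeddings $f:\bC^k\to M$ for which $f^!L=T^{0,1}\oplus T^{*1,0}$. The image $S$ is then a GC submanifold. Suppose that $S$ is holomorphic at $0$, by means of a $B$-field $B$. Put $\xi(v)=-\iota_{f_*v}B$ and $G=-f^*B$. Then
\begin{equation}\label{e:nec}
f_*v+\xi(v)\in L,\qquad f^*\xi(v)=\iota_vG
\end{equation}
for every $(0,1)$-vector $v$ of the new complex structure on $S$. Hence $v+\iota_vG\in f^!L$. So the new complex structure on $S$ is the standard one, and $G$ is a closed form of type $(1,1)$.

\begin{example}
Take $m=0$ and $f(z)=(z+|z|^2,0,z^2)$. For $z\neq0$, the vectors $dw_0$ and $f_*\db-z^{-1}dy$ lie in $L$ and restrict to $2z\,dz$ and $\db$. At $z=0$, $\sigma$ vanishes and $df$ is complex linear. So $f^!L$ is standard. The $\partial_x$-component of \eqref{e:nec} would make $z$ a smooth multiple of $z^2$. Thus $S$ is not holomorphic at $0$.
\end{example}

The next example uses Reiffen's observation \cite{Rei} that the holomorphic Poincar\'e lemma can fail on a singular plane curve. Put
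\[
h=z_1^5+z_2^5+z_1^3z_2^3 .
\]

\begin{lem}\label{l:rei}
There are no $A_1,A_2\in\bC[[z_1,z_2]]$ with $h=\partial_1(hA_1)+\partial_2(hA_2)$.
\end{lem}

\begin{proof}
For $A=A_1\partial_1+A_2\partial_2$ the equation reads $A(h)=uh$, where $u=1-\operatorname{div}A$. The terms of degree $4$ give $A(0)=0$. Those of degree $5$ show that the linear part of $A$ is $\frac{u(0)}5(z_1\partial_1+z_2\partial_2)$. Hence $u(0)=1-\frac25u(0)$, and $u(0)\ne0$. But the coefficient of $z_1^3z_2^3$ gives $\frac65u(0)=u(0)$.
\end{proof}

\begin{example}[Proof of Theorem \ref{t:3}]
Take $m=2$. Choose a polynomial $\Psi$ with $\partial_1\Psi=h$, and put $\psi=\Psi\,dz_2$, so that $d\psi=h\,dz_1\wedge dz_2$. Near $0$ define
\[
f(z_1,z_2)=\bigl(z_1-|h|^2\Psi,\ z_2,\ h,\ z_1h,\ z_2h\bigr).
\]
The forms $f^*dw_\nu$ generate the same module as $dh$, $h\,dz_1$, $h\,dz_2$. For $v\in T^{0,1}$ put $\beta(v)=\Psi\,d\bar h(v)\,dy$. Then
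\[
f_*v+\beta(v)\in L,\qquad f^*\beta(v)=d\bar h(v)\,\psi .
\]

\emph{$S$ is a GC submanifold.} Where $h\neq0$, the $f^*dw_\nu$ span $T^{*1,0}$. Where $h=0$, the forms $dx,dy$ lie in $L$ and pull back to $dz_1,dz_2$. So $f^!L$ contains $T^{*1,0}$ and all $v+f^*\beta(v)$. Hence it is standard.

\emph{The graph condition holds after a $B$-field transform.} Let $F=d(\bar h\psi+h\bar\psi)$. For $v\in T^{0,1}$,
\[
\iota_vF=d\bar h(v)\,\psi-\bar\psi(v)\,dh+h\bar h\,\iota_v(d\bar z_1\wedge d\bar z_2)
=f^*\bigl(\beta(v)+\kappa(v)+\kappa'(v)\bigr),
\]
where $\kappa(v)=-\bar\psi(v)\,dw_0$ and $\kappa'(v)$ is a combination of the $d\bar w_\nu$ with smooth coefficients. Extend $b=\beta+\kappa+\kappa'$ by conjugation to a real map $TS\to T^*M|_S$.

There is a $B$-field with $\iota_{f_*v}B=b(v)$. To see this, take a retraction $q:M\to S$ and real defining functions $n_l$ for $S$. Write $b(v)-\iota_{f_*v}q^*F=\sum\alpha_l(v)\,dn_l$, and put $B=q^*F-d\sum n_l\,q^*\alpha_l$.

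For $v\in T^{0,1}$ we have $f_*v+\beta(v)+\kappa(v)\in L$ and $\kappa'(v)\in\overline L$. So the vector part of $\cJ(f_*v+b(v))$ is $-if_*v$. This says that $TS$ is invariant under the first block of $e^{-B}\cJ e^B$, which is the graph condition for $e^{-B}L$.

\emph{$S$ is not holomorphic at $0$.} Suppose that \eqref{e:nec} holds. Then $\xi(v)-\beta(v)$ is a $(1,0)$-form killed by $\sigma$. Its $dx$- and $dy$-components vanish where $h\ne0$, and hence everywhere. Taking $v=\db_1$, we find that
\[
\iota_{\db_1}G-\bigl(5\bar z_1^4+3\bar z_1^2\bar z_2^3\bigr)\psi
\]
is a smooth combination of $dh$, $h\,dz_1$, $h\,dz_2$. Let $\gamma$ be the coefficient of $\bar z_1^4\bar z_2^0$ in the Taylor series of $\iota_{\db_1}G$. It is a formal holomorphic $1$-form, and it is closed because $\partial G=0$. We get $5\psi=\gamma+c\,dh+h\eta$, with $c$ and $\eta$ formal and holomorphic. Therefore $5h\,dz_1\wedge dz_2=d\bigl(h(\eta-dc)\bigr)$, contrary to Lemma \ref{l:rei}.
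\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Summary}
We now prove the statements left open in \S\S\ref{s:mod}--\ref{s:split}, in the order in which they appeared.

\subsection{Proofs for section \ref{s:mod}}
Write $\widehat\cO=\bC[[z]]$ and $\widehat R=\bC[[z,\bar z]]$. Both are faithfully flat over $\cO$. We use the following classical results.
\begin{enumerate}
\item[(T1)] $R$ is faithfully flat over $\cO$ \cite[Ch.~VI]{Mal}. Tensoring the Dolbeault resolution with $G$ then shows that $G$ is the common kernel of the $\db_\mu$ on $R\otimes G$.
\item[(T2)] A smooth germ lies in the ideal generated by finitely many holomorphic germs if its Taylor series at every nearby point lies in the corresponding formal ideal \cite[VI.1.1]{Mal}.
\item[(T3)] A formal power series solution of a system of analytic equations can be approximated to any order by convergent solutions \cite{Art}.
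\item[(T4)] If $u$ is plurisubharmonic on a ball $\Delta$ and $e^{-u}$ is integrable near $y\in\Delta$, there is a holomorphic $\psi$ with $\psi(y)=1$ and $\int_\Delta|\psi|^2e^{-u}<\infty$ \cite[Theorem 4.4.4]{Hor}.
\item[(T5)] If $\psi\in\widehat\cO$ is not in the radical of a proper ideal $\fb$, there is a formal arc through $0$ on which $\fb$ vanishes and $\psi$ does not. (Choose a prime of dimension at most one containing $\fb$ but not $\psi$, and normalize.)
\end{enumerate}

\begin{lem}\label{l:key}
Let $\fp\subset\cO$ be prime, and let $I\supsetneq\fp R$ be a finitely generated ideal of $R$ stable under all $\db_\mu$. Then $I\widehat R$ contains an element $\varphi\in\cO\setminus\fp$.
\end{lem}

\begin{proof}
Let $h$ be a column of generators of $I$, so that $\db_\mu h=\theta_\mu h$ for smooth matrices $\theta_\mu$. We may assume $h(0)=0$. Work on a small ball $\Delta$. Let $Y\subset\Delta$ be the irreducible analytic set whose germ is defined by $\fp$.

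Let $\hat h_x$ be the Taylor series of $h$ at $x$. Let $h^0_x$ be its holomorphic part, obtained by setting the antiholomorphic variables to zero. In coordinates centred at $x$ we have $\sum\bar z_\mu\db_\mu\hat h_x=(\sum\bar z_\mu\theta_\mu)\hat h_x$. Solving this equation by induction on the degree in $\bar z$ gives
\begin{equation}\label{e:formal}
\hat h_x=\Gamma_x\,h^0_x\quad\text{for an invertible formal matrix }\Gamma_x .
\end{equation}

\emph{Step 1: $h$ does not vanish identically on $Y$.} Suppose it does, and let $x\in Y$ be near $0$. Then $h_x^0$ vanishes on every convergent arc in $Y$ through $x$. By (T3) it vanishes on every formal arc in $Y$. By (T5), its entries lie in the radical of $\fp\widehat\cO_x$. That ideal is already radical: $\fp$ generates the ideal sheaf of $Y$ near $0$, by Cartan's coherence theorem, and reduced analytic algebras have reduced completions. Now \eqref{e:formal} and (T2) give $I=\fp R$, a contradiction.

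\emph{Step 2: there is $\psi\in\cO\setminus\fp$ with $|\psi|\le C|h|$ near $0$.} Put $\theta=\sum\theta_\mu d\bar z_\mu$. The connection $d-\theta+\theta^*$ is unitary and has bounded curvature. On each complex line it is the Chern connection of a holomorphic bundle of which $h$ is a holomorphic section. Hence $\log|h|^2+C|z|^2$ is plurisubharmonic for large $C$.

Choose $y\in Y$ with $h(y)\neq0$. By (T4) there is a holomorphic $\psi$ with $\psi(y)=1$ and $\int_\Delta|\psi|^2|h|^{-2k-2}<\infty$. Since $Y$ is irreducible, $\psi\notin\fp$. For $x$ near $0$ and small $r>|h(x)|$, we have $|h|\le Cr$ on the ball $B(x,r)$, because $h$ is Lipschitz. The mean value inequality gives
\[
|\psi(x)|^2\le Cr^{-2k}\int_{B(x,r)}|\psi|^2\le C'r^2 .
\]
Now let $r$ decrease to $|h(x)|$.

\emph{Step 3: a power of $\psi$ lies in the ideal generated by $h_0^0$.} Otherwise (T5) gives a formal arc $\gamma(\tau)$ with $h^0_0\circ\gamma=0$ and $\psi\circ\gamma\ne0$. Let $\gamma_N$ be its truncation at order $N$. By \eqref{e:formal}, $h\circ\gamma_N=O(|\tau|^N)$. But the order of $\psi\circ\gamma_N$ is finite and independent of $N$ for large $N$. This contradicts Step 2.

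By \eqref{e:formal}, this power of $\psi$ lies in $I\widehat R$. It is not in the prime $\fp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sub}]
By Noetherian induction we may assume the statement for all proper quotients of $G$. By (T1) it then holds for their submodules too. Let $\cN\neq0$ be the given submodule. It suffices to find a nonzero $u\in\cN\cap G$, for then we can pass to $G/\cO u$.

Choose a submodule $G'\cong\cO/\fp$ of $G$, with $\fp$ prime. The image $\cN''$ of $\cN$ in $R\otimes(G/G')$ is generated by elements of $G/G'$, so it is finitely presented by (T1). Hence $\cN'=\cN\cap(R\otimes G')$ is finitely generated.

If $\cN'=0$, then $\cN\to\cN''$ is an isomorphism commuting with the $\db_\mu$. A nonzero element of $\cN''\cap(G/G')$ lifts to an element of $\cN$ killed by all $\db_\mu$. That element lies in $G$.

If $\cN'\ne0$, write $\cN'=I/\fp R$ and take $\varphi$ from Lemma \ref{l:key}. It is enough to show that $\varphi\in I$. This is clear if $\varphi(0)\neq0$, since then $I=R$. Otherwise apply the induction hypothesis to $G'/\varphi^2G'\subseteq G/\varphi^2G'$. It gives $I+\varphi^2R=\fb R$ for an ideal $\fb\subseteq\cO$. Then $\varphi\in\fb\widehat R\cap\cO=\fb$. So $\varphi(1-c\varphi)\in I$ for some $c\in R$, and $\varphi\in I$.
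\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coh}]
Call a module \emph{pseudo-coherent} if it has a resolution, possibly infinite, by finitely generated free modules. We use three standard facts \cite{St}.
\begin{itemize}
\item If two terms of a short exact sequence are pseudo-coherent, so is the third.
\item The kernel of a surjection from a finitely presented module to a pseudo-coherent one is finitely presented.
\item If a quotient ring $A$ of $R$ is pseudo-coherent over $R$, then so is every pseudo-coherent $A$-module.
\end{itemize}
The cokernel of a morphism of $\db$-modules is a $\db$-module. By the first fact, it therefore suffices to prove that every $\db$-module $\cM$ is pseudo-coherent. We prove this for modules killed by an ideal $\fa\subsetneq\cO$, assuming it for all larger ideals. The case $\fa=0$ is the assertion.

Suppose that $\fa$ is not prime. Then $\fb\fc\subseteq\fa$ for some strictly larger ideals $\fb,\fc$. The $\db$-module $\cM/\fb\cM$ is pseudo-coherent, so $\fb\cM$ is finitely presented. Thus $\fb\cM$ is a $\db$-module killed by $\fc$. It is pseudo-coherent, and so is $\cM$.

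Now let $\fa=\fp$ be prime. The ring $A=R/\fp R$ is pseudo-coherent over $R$, by (T1). Write $\cM$ as the cokernel of $T:A^c\to A^d$. Lift the operators $\nabla_\mu$ to $A^d$, and then to $A^c$, so that $T$ is a morphism. We claim that $\Ker T$ is finitely generated. Granting this, $T(A^c)$ is again a $\db$-module killed by $\fp$. Repeating the argument yields a resolution of $\cM$ by finitely generated free $A$-modules, and we are done.

To prove the claim, let $I_r\subseteq A$ be the ideal of $r\times r$ minors of $T$, with $I_0=A$. Take $r$ maximal with $I_r\neq0$. Since $\bigwedge^rT$ is a morphism, $I_r$ is stable under the $\db_\mu$. By Proposition \ref{p:sub} it contains a nonzero $\varphi\in\cO/\fp$. By (T1), $\varphi$ is not a zero divisor in $A$.

Let $C\subseteq A^c$ be the image of the morphism $\bigwedge^{r+1}A^c\otimes\bigwedge^r(A^d)^*\to A^c$ given by Cramer's rule:
\[
(e_0\wedge\dots\wedge e_r)\otimes\alpha\ \longmapsto\ \sum_l(-1)^l\,\alpha\bigl(Te_0\wedge\dots\widehat{Te_l}\dots\wedge Te_r\bigr)\,e_l .
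\]
As $I_{r+1}=0$, we have $C\subseteq\Ker T$. Taking $e_0\in\Ker T$ shows that $\varphi\Ker T\subseteq C$. Consider the $\db$-module $\cN=A^c/C$ and its submodule $\mathcal T=(\Ker T)/C$. Then $\varphi\mathcal T=0$, and $\varphi$ is injective on $\cN/\mathcal T\subseteq A^d$. It follows that
\[
\mathcal T\cong\Ker\bigl(\varphi:\cN/\varphi\cN\to\cN/\varphi^2\cN\bigr).
\]
Indeed, $\mathcal T\cap\varphi\cN=0$, and $\varphi u=\varphi^2u'$ implies $u-\varphi u'\in\mathcal T$. The source, target and cokernel of the displayed map are $\db$-modules killed by $\fp+(\varphi^2)$. They are pseudo-coherent by induction, and hence so is $\mathcal T$. Since $C$ is finitely generated, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dol}]
We need two facts about one complex variable with parameters, as in \cite{KM}. The operator $\db_m$ is onto on $R_{m-1}$. And for a square matrix $\theta$ over $R_{m-1}$, there is an invertible $g$ over $R_{m-1}$ with $\db_mg=-\theta g$.

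We use induction on $m$, for all $\cM$ at once. The case $m=0$ is trivial. Let $e$ be a row of generators lying in $\cM_{m-1}$. Then $\nabla_me$ has entries in $\cM_{m-1}$, so $\nabla_me=e\theta$ with $\theta$ over $R_{m-1}$. The generators $eg$ lie in $\cM_m$, which proves (a).

Now let $e$ be any finite row of generators lying in $\cM_m$. An element $u\in\cM_{m-1}$ equals $ec$, with $c$ over $R_{m-1}$. If $\db_mc'=c$ over $R_{m-1}$, then $u=\nabla_m(ec')$. This proves (c).

For (b), let $\mathcal Q\subseteq R^d$ be the module of relations of $e$. Equip $R^d$ with the operators $\db_\mu$ for $\mu\le m$, and with arbitrary lifts of $\nabla_\mu$ for $\mu>m$. By Proposition \ref{p:coh}, $\mathcal Q$ is a $\db$-module, and its first $m$ operators commute. If $u=ec\in\cM_m$ with $c$ over $R_{m-1}$, then $\db_mc\in\mathcal Q_{m-1}$. By (c) for $\mathcal Q$, we have $\db_mc=\db_mc'$ with $c'\in\mathcal Q_{m-1}$. Then $u=e(c-c')$, and $c-c'$ has entries in $R_m$.
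\end{proof}

\subsection{Proofs for section \ref{s:hol}}

\begin{proof}[Proof of Proposition \ref{p:flat}]
Choose holomorphic coordinates on $(S,j)$, and put $\lambda_\mu=\lambda(\db_\mu)$. Let $\cN$ be the $R$-module of germs of smooth sections of $N^*_\bC$ that take values in $L$.

Extend $\lambda_\mu$ to a section of $L$. Its vector part is tangent to $S$, so bracketing with it acts on sections of $(T_\bC M\oplus T^*_\bC M)|_S$. This action obeys the Leibniz rule over $\db_\mu$, and it preserves both $L$ and $N^*_\bC$. Thus $\cN$ is the kernel of a morphism of $\db$-modules, from the sections of $N^*_\bC$ to those of $(T_\bC M\oplus T^*_\bC M)/L$ along $S$. By Proposition \ref{p:coh}, $\cN$ is a $\db$-module, with $\nabla_\mu=[\lambda_\mu,\cdot\,]$.

The bracket commutes with pullback to $S$, and $[\db_\mu,\db_\nu]=0$. So $F_{\mu\nu}=[\lambda_\mu,\lambda_\nu]$ lies in $\cN$. We must make it vanish.

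Suppose that $F_{\mu\nu}=0$ for all $\mu<m$ and all $\nu$. By the Jacobi identity, $\nabla_1,\dots,\nabla_m$ commute on $\cN$, and $F_{m\nu}\in\cN_{m-1}$. For each $\nu>m$, Proposition \ref{p:dol}(c) provides $\delta_\nu\in\cN_{m-1}$ with $\nabla_m\delta_\nu=-F_{m\nu}$. Replace $\lambda_\nu$ by $\lambda_\nu+\delta_\nu$ for $\nu>m$. The result is a lift with $F_{\mu\nu}=0$ for all $\mu\le m$. After $k$ steps the lift is flat.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pair}]
Let $L=L_{\sigma_0}$. There is a holomorphic symplectic manifold $(Z,\Omega)$ of complex dimension $2n$ with a holomorphic Poisson submersion $s$ onto $(M,\sigma_0)$; see \cite{BX}. The symplectic orthogonal of $\Ker ds$ is spanned by the Hamiltonian vector fields of functions pulled back by $s$, so it is involutive. Let $t:Z\to X$ be the projection to its local leaf space. Functions on $X$ are those which Poisson commute with functions on $M$, so they are closed under the bracket. Give $X$ the Poisson structure $\sigma$ for which $t$ is anti-Poisson. Then (D1) holds.

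For $(1,0)$-covectors $\xi$ on $M$ and $\eta$ on $X$, consider the equation
\[
\iota_W\Omega=s^*\xi-t^*\eta .
\]
We have $W+s^*\xi\in s^!L$ exactly when this holds for some $\eta$. Likewise $W+t^*\eta\in t^!L_\sigma$ exactly when it holds for some $\xi$. This is (D2).

For $v+\xi\in L$, the relation $W\sim v+\xi$ says that $W^{1,0}=\Omega^{-1}s^*\xi$ and $s_*W^{0,1}=v^{0,1}$. This gives (D3), with $V=(\Ker ds)^{0,1}$. The last assertion follows from Bailey's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:P}]
Let $k=\dim_\bC S$, so that $\dim_\bR P=2k+2n$. Put
\[
D=\{W\mid W\sim\lambda(v)\text{ for some }v\in T^{0,1}S\}\subset T_\bC P .
\]
By (D3), $D$ is an extension of $s^*T^{0,1}S$ by $V$. So it has rank $k+n$, and $D\cap\overline D=0$.

Since $\Omega$ is closed, $e^\Omega$ preserves brackets. Hence $W\sim l$ and $W'\sim l'$ imply $[W,W']\sim[l,l']$. Along $P$, the bundle $D$ is spanned by sections of $V$ and by vector fields related to extensions of the $\lambda_\mu$. Flatness of $\lambda$ therefore makes $D$ involutive. By the Newlander--Nirenberg theorem, $D=T^{0,1}P$ for a complex structure on $P$.

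The map $s|_P$ is holomorphic by construction. If $W\in D$, then (D2) gives $W\in t^!L_\sigma$, so $t_*W\in T^{0,1}X$. Thus $t|_P$ is holomorphic. Finally, $\iota_W\Omega$ is the pullback of a conormal covector, so it vanishes on $TP$. Hence $\Omega|_P$ is a closed $(2,0)$-form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
Choose a flat lift and a dual pair, and give $P$ the complex structure of Lemma \ref{l:P}. Let $k=\dim_\bC S$. Let $K_s,K_t\subset T_oZ$ be the kernels of $ds$ and $dt$. Dimensions below are real, and $\perp$ refers to $\omega$.

Call a subspace $U\subset T_oZ$ \emph{good} if it is $\omega$-isotropic and $U\cap K_s=U\cap K_t=0$. By (D1) we then have $U^\perp+K_s=U^\perp+K_t=T_oZ$. So $U^\perp\cap(U+K_s)$ and $U^\perp\cap(U+K_t)$ both have dimension $2n$. Consequently:
\begin{equation}\label{e:good}
\begin{gathered}
\text{every subspace of $U^\perp$ of dimension $>2n$}\\
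\text{contains a vector outside $(U+K_s)\cup(U+K_t)$.}
\end{gathered}
\end{equation}

Suppose that $U$ is a good complex subspace of $T_oP$, with $\dim U<2k$. Then $\dim(U^\perp\cap T_oP)>2n$, so we can choose $u\in U^\perp\cap T_oP$ as in \eqref{e:good}. The form $\Omega|_P$ is complex bilinear, and $K_s$ and $K_t\cap T_oP$ are complex subspaces of $T_oP$. Hence $U+\bC u$ is good. Starting from $U=0$, we obtain a good complex subspace $U\subset T_oP$ of dimension $2k$. The form $\Omega$ vanishes on it. Applying \eqref{e:good} repeatedly to $U^\perp$ itself, we enlarge $U$ to a good Lagrangian subspace $\Lambda_o\subset T_oZ$.

Choose a holomorphic section $g$ of $s:P\to S$, through $o$ and tangent to $U$. Then $t\circ g$ is a holomorphic embedding, and $g^*\Omega$ is a closed holomorphic $2$-form vanishing at $p$. Let $q:X\to S$ be a holomorphic left inverse of $t\circ g$, and put $\Theta=q^*g^*\Omega$. Since $\Theta$ vanishes at $t(o)$, the structure $e^\Theta L_\sigma$ is holomorphic Poisson. For the same reason $\Omega_1=\Omega-t^*\Theta$ agrees with $\Omega$ at $o$. By construction $g^*\Omega_1=0$.

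Thus $g(S)$ is isotropic for the real symplectic form $\im\Omega_1$. In suitable Darboux coordinates it is a linear subspace, so it lies in a Lagrangian submanifold $\Lambda$ tangent to $\Lambda_o$. Both $s$ and $t$ restrict to local diffeomorphisms on $\Lambda$. Let $\varepsilon:M\to\Lambda$ invert $s$, so that $\varepsilon|_S=g$.

The form $B=-\varepsilon^*\Omega_1$ is real and closed, and it pulls back to zero on $S$. By \eqref{e:bis}, the diffeomorphism $t\circ\varepsilon$ identifies $e^BL$ with the holomorphic Poisson structure $e^\Theta L_\sigma$. Its restriction to $(S,j)$ is the holomorphic map $t\circ g$.
\end{proof}

\subsection{Proofs for section \ref{s:split}}

\begin{proof}[Proof of Lemma \ref{l:plane}]
Applying $1+i\cJ$ to $dy$ and $dx$ shows that $L$ contains sections
\[
\partial_x+\xi+i\,dy,\qquad \partial_y+\eta-i\,dx,
\]
with $\xi,\eta$ real $1$-forms. Isotropy gives $\xi(\partial_x)=0$. So the exact form $d\int_0^x\xi\,dx$ has contraction $\xi$ with $\partial_x$, and after a $B$-field transform we may assume $\xi=0$.

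Isotropy now gives $\eta(\partial_x)=\eta(\partial_y)=0$. The bracket of the two sections is the real form $\cL_{\partial_x}\eta$. It lies in $L\cap\overline L$, and so vanishes. Hence $d\int_0^y\eta\,dy$ has contraction $0$ with $\partial_x$ and contraction $\eta$ with $\partial_y$. We may therefore assume $\eta=0$ as well.

Then $e^{-i\,dx\wedge dy}L$ contains $\partial_x$ and $\partial_y$. Being involutive, it is invariant under their flows, so it is the pullback of a complex Dirac structure $L'$ on $M'$. Thus $L$ is the stated product, and $L'\cap\overline{L'}=0$ because $L\cap\overline L=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exist}]
Lift a frame of $L_S$, and extend by conjugation. We get a real bundle map $r:TS\oplus T^*S\to TS\oplus T^*M|_S$ which is a right inverse of restriction and satisfies $\cJ r=r\cJ_S$. Define a complement $E$ to $TS$ by $\Ann(E)=r(T^*S)$. Then $\pi\,r(\alpha)=\pi_S(\alpha)\in TS$ for $\alpha\in T^*S$.

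\emph{Step 1: reduction to $\pi(p)=0$.} Suppose that $\pi(p)\ne0$. We choose functions $x,y'$ vanishing at $p$, with $dy'(\pi\,dx)\neq0$ at $p$, in one of two ways.
\begin{enumerate}[(i)]
\item If $\pi_S(p)\neq0$, we take $x,y'$ with $dx,dy'\in\Ann(E)$ along $S$. Their Hamiltonian vector fields are then tangent to $S$.
\item If $\pi_S(p)=0$, then $\pi(p)$ kills $\Ann(E)$, so it is nonzero as a form on $N^*_p$. We take $x,y'$ vanishing on $S$.
\end{enumerate}
Define $y$ by $dy(\pi\,dx)=1$ and by $y=0$ on the hypersurface $\{y'=0\}$. Apply Lemma \ref{l:plane}.

In case (ii), $x$ and $y$ vanish on $S$, so $S=S'\times\{0\}$. In case (i), $dy$ is proportional to $dy'$ on the hypersurface, so $\pi\,dy$ is tangent to $S$ there. The flow of $\pi\,dx$ preserves $S$, $\pi$ and $dy$. Hence $\pi\,dy$ is tangent to $S$ everywhere, and $S=S'\times\bR^2$.

In both cases $L_S$ is $L_{S'}$, or its product with a symplectic plane. Projecting lifts to the first factor shows that $(M',S')$ satisfies (b). By induction we may assume $\pi(p)=0$.

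\emph{Step 2: the holomorphic model.} Now $\pi_S(p)=0$. Apply Bailey's theorem to $S$, and extend the resulting $B$-field to $M$ by a retraction. After this transform, $L_S$ contains $T^{0,1}S$ for an integrable complex structure $j$. The restriction of $r$ to $T^{0,1}S$ is a lift of $j$. By Theorem \ref{t:ext}, a further transform makes $L=L_\sigma$, with $S$ a complex submanifold.

\emph{Step 3: the holomorphic splitting.} The map $r|_{T^*S}$ is unaffected by $B$-fields. Taking $(1,0)$-parts, we see that each $(1,0)$-form $\alpha$ on $S$ has a smooth extension $\tilde\alpha\in T^{*1,0}M|_S$ with $\sigma(\tilde\alpha)\in T^{1,0}S$. For holomorphic $\alpha$, these conditions on $\tilde\alpha$ are linear equations with holomorphic coefficients. By (T1) they have a holomorphic solution. Extend a holomorphic coframe of $S$ in this way. The common kernel of the extensions is the required holomorphic complement.
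\end{proof}

\begin{proof}[Proof of Proposition \ref{p:uniq}]
The ranks of $\pi$ and $\pi_S$ at $p$ are $2a+2b$ and $2a$, which determines $a$ and $b$. Let $(X,\sigma,Y)$ and $(X',\sigma',Y')$ occur in two models.

Include $X'$ in $M$ by means of the second model, and project to $X$ by means of the first. Both projections have kernel $\pi(T_p^*M)$ at $p$. So the composite is a local diffeomorphism, and it maps $Y'$ onto $Y$. Use it to identify $X'$ with $X$ as smooth manifolds. The first model is $e^{i\omega_0}$ applied to the pullback of $L_\sigma$, where $\omega_0$ is the form on the symplectic factors. Therefore
\[
L_{\sigma'}=e^\chi L_\sigma\quad\text{for a closed complex $2$-form }\chi .
\]

Take a holomorphic dual pair $(Z,\Omega,s,t)$ for $L_\sigma$. Since $\sigma(p)=0$, the kernels of $ds$ and $dt$ at $o$ coincide. Call this Lagrangian subspace $K$. A holomorphic Lagrangian submanifold transverse to $K$ gives a section $\varepsilon_0$ of $s$. By \eqref{e:bis}, $t\circ\varepsilon_0$ is an isomorphism of holomorphic Poisson germs. So we may assume that the target of $t$ is $(X,\sigma)$ and that $t\circ\varepsilon_0=\mathrm{id}$.

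Put $\Omega'=\Omega+s^*\chi$. Adding a form pulled back from $T_oZ/K$ does not destroy nondegeneracy, because $K$ is Lagrangian. So $(\Omega',s,t)$ is a dual pair for $L_{\sigma'}$. Apply Lemma \ref{l:P} with $S=X'$ and with the flat lift $T^{0,1}X'\subset L_{\sigma'}$. It gives a second complex structure $Z'$ on $Z$. For this structure $\Omega'$ is holomorphic symplectic, and $s:Z'\to X'$ and $t:Z'\to X$ are holomorphic.

We look for a holomorphic section $g:Y'\to Z'$ of $s$, through $o$, with $t(g(Y'))\subseteq Y$. This is a system of analytic equations for $g$. The restriction of $\varepsilon_0$ to $Y'$ is a smooth solution, so the holomorphic part of its Taylor series is a formal solution. By (T3) there is a holomorphic solution $g$. Its image is transverse to $K$ in $s^{-1}(Y')$, so $t\circ g:Y'\to Y$ is biholomorphic. Let $\theta$ be the closed holomorphic $2$-form on $Y$ corresponding to $g^*\Omega'$.

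Choose a holomorphic retraction $q:X\to Y$ with $\Ker dq=E$ along $Y$, and put $\Theta=q^*\theta$. The form $\Omega'-t^*\Theta$ is holomorphic symplectic, again because $K$ is Lagrangian. The submanifold $g(Y')$ is isotropic for it, and its tangent space meets $K$ trivially. Extend $g(Y')$ to a holomorphic Lagrangian submanifold transverse to $K$. By \eqref{e:bis}, this submanifold gives a holomorphic isomorphism
\[
(X',\sigma',Y')\cong(X,\sigma_1,Y),\qquad\text{where }\sigma_\tau=\sigma(1+\tau\Theta\sigma)^{-1}.
\]
The structures $\sigma_\tau$ are defined near $p$ for all $\tau\in[0,1]$, because $\sigma(p)=0$.

It remains to apply Moser's argument. Write $\theta=d\alpha$ with $\alpha$ holomorphic. The flow of the time-dependent holomorphic vector field $\pm\sigma_\tau(q^*\alpha)$, with the appropriate sign, carries $\sigma$ to $\sigma_1$. This field vanishes at $p$, so the flow exists near $p$ up to time $1$. Along $Y$, both $q^*\alpha$ and the image of $\Theta$ lie in $\Ann(E)$, while $\sigma(\Ann E)\subseteq TY$. So the field is tangent to $Y$, and $(X,\sigma_1,Y)\cong(X,\sigma,Y)$.
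\end{proof}

\end{document}
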